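# A short proof of the Assem–Redondo–Schiffler theorem on the first Hochschild cohomology of tame cluster-tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=C\ltimes E$ be the relation-extension of a tilted algebra $C$. Assem, Redondo and Schiffler proved that, if $B$ is tame, then $\mathrm{HH}^1(B)\to \mathrm{HH}^1(C)$ is onto with kernel of dimension $n_{B,C}$, a number read from the relations of $B$. We give a short proof that uses no classification of tilted algebras. The main step transposes an endomorphism of $E$ to an operator that merely rescales the paths of $C$. A separate final section proves, in all representation types, the conjecture of Assem, Bustamante, Igusa and Schiffler that the indecomposable summands of $E$ are pairwise orthogonal bricks.

## 1. The theorem

Let $k$ be an algebraically closed field and $D=\operatorname{Hom}_k(-,k)$. Modules are finite-dimensional right modules, and paths compose from left to right. Let $T$ be a basic tilting module over a connected hereditary algebra $A$, and put
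$$C=\operatorname{End}_A(T),\qquad E=\operatorname{Ext}^2_C(DC,C),\qquad B=C\ltimes E .$$
These algebras $B$ are exactly the cluster-tilted algebras [ABS]. As in [ARS], $B$ is *tame* when $A$ is of Dynkin or Euclidean type.

Fix any presentation $C=kQ/I$. A nonzero combination of paths lying in an ideal is a *minimal* relation if no proper nonempty subsum lies in the ideal. It is *strongly minimal* if no nonzero element of the ideal has strictly smaller support. Strongly minimal relations are minimal. As in [ARS, §§2–3], fix an irredundant set $R$ of minimal relations generating $I$.

For each $\rho\in R$ from $x$ to $y$, add a *new arrow* $\alpha_\rho:y\to x$ to $Q$, and call the resulting quiver $\tilde Q$. Then $B=k\tilde Q/\tilde I$, where $\tilde I$ is generated by the cyclic derivatives of $W=\sum_\rho\rho\,\alpha_\rho$ [Ke].

Let $V$ be the span of the paths containing exactly one new arrow. Let $\approx$ be the least equivalence relation on the new arrows that identifies any two occurring in the same strongly minimal relation in $V\cap\tilde I$. The number of its classes is $n_{B,C}$.

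**Theorem 1** ([ARS, Theorems 1.1 and 5.3]). *If $B$ is tame, there is an exact sequence*
$$0\longrightarrow k^{n_{B,C}}\longrightarrow \mathrm{HH}^1(B)\xrightarrow{\ \varphi\ }\mathrm{HH}^1(C)\longrightarrow 0,$$
*where $\varphi$ restricts a derivation to $C$ and composes it with the projection $B\to C$.*

### Previous work

The schurian case is due to Assem and Redondo [AR]. For every tilted $C$, the map $\varphi$ is onto with kernel $\mathrm{HH}^1(B,E)$. This was proved in [ABIS], and homologically in [AGST]. The kernel equals $\mathrm{HH}^1(C,E)\oplus\operatorname{End}_{C^e}(E)$ [ARS, 5.5], and the difficulty is to compute these two summands.

The proof in [ARS] computes them when $C$ is constricted, that is, when $\dim e_xCe_y=1$ for each arrow $x\to y$. Each summand takes a four-case analysis of bound subquivers. The remaining algebras are listed using Ringel's structure theorem for tilted algebras of Euclidean type. They are then treated by changing $C$, by Happel's exact sequence, and by a formula for monomial algebras.

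I know of no other proof of Theorem 1. The later paper [ABTV] treats cyclically oriented quivers and quotes [ARS] for the tame case.

### What is new

The proof below has three steps.

1. A dimension argument gives $\mathrm{HH}^1(C,E)=0$ for *every* tilted algebra (§3).
2. In the tame case, $Q$ can be cut in two so that every relation crosses the cut and no arrow crossing the cut is parallel to another path (§4).
3. The transpose of an endomorphism of $E$ rescales the arrows crossing this cut. It follows that the endomorphism rescales each new arrow (§5).

The proof covers every presentation and every choice of $R$ at once, and never replaces $C$ by another algebra. It uses only the standard facts in §2, and no result of [AR], [ARS], [ABIS], [AGST] or [ABTV]. Theorem 7 in §6 is also new, and is not needed for Theorem 1.

## 2. Standard facts

Put $T_i=e_iT$, so that $e_iCe_j=\operatorname{Hom}_A(T_j,T_i)$. Write $\langle U,N\rangle=\dim\operatorname{Hom}_A(U,N)-\dim\operatorname{Ext}^1_A(U,N)$.

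**Tilting** ([HR], [Ha, Ch. III]). The quiver $Q$ is connected and acyclic, and $\operatorname{gl.dim}C\le2$. There are isomorphisms $C\cong\operatorname{RHom}_A(T,T)$ and $A\cong\operatorname{RHom}_{C^{op}}(T,T)$ in the derived categories of bimodules. The functor $\Phi=\operatorname{RHom}_A(T,-)$ is a derived equivalence.

Every indecomposable $C$-module has the form $M=\Phi(N)[\varepsilon]$, with $N$ an indecomposable $A$-module and $\varepsilon\in\{0,1\}$. Call $\varepsilon$ the *level* of $M$. If also $M'=\Phi(N')[\varepsilon']$, then
$$\operatorname{Ext}^r_C(M,M')=\operatorname{Ext}_A^{r+\varepsilon'-\varepsilon}(N,N'),\qquad \dim Me_i=(-1)^\varepsilon\langle T_i,N\rangle. \tag{1}$$

**Tame hereditary algebras** ([Rin, §3.6]). Suppose $A$ is of Dynkin or Euclidean type and a module $N\ne0$ satisfies $\langle N,N\rangle\le0$. Then $A$ is Euclidean, and the dimension vector of $N$ is a positive multiple of the null root. For indecomposable $U$, the number $\langle U,N\rangle$ is then positive, zero or negative according as $U$ is preprojective, regular or preinjective. Among indecomposables, only preprojectives map nontrivially to preprojectives, and preinjectives map nontrivially only to preinjectives.

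**The bimodule resolution** ([Bo], [BK]). For simple modules $S_i,S_j$, the dimension of $\operatorname{Ext}^1_C(S_i,S_j)$ is the number of arrows $i\to j$. The dimension of $\operatorname{Ext}^2_C(S_i,S_j)$ is the number of elements of $R$ from $i$ to $j$.

For a vertex, arrow or relation $z$, let $C[z]C$ be the projective bimodule $Ce_{s(z)}\otimes_k e_{t(z)}C$, with generator $[z]$. Since $\operatorname{gl.dim}C\le2$, the minimal bimodule resolution of $C$ is
$$0\to P_2=\bigoplus_{\rho\in R}C[\rho]C\xrightarrow{\ d\ }P_1=\bigoplus_{a\in Q_1}C[a]C\to P_0=\bigoplus_{i\in Q_0}C[i]C\to C\to0 .$$
Here $d[\rho]=\nabla\rho$, where $\nabla:kQ\to P_1$ is the derivation
$$\nabla(a_1\cdots a_\ell)=\sum_j a_1\cdots a_{j-1}[a_j]a_{j+1}\cdots a_\ell .$$

We use the formula $\operatorname{Ext}_C^*(M,M')=\mathrm{HH}^*(C,\operatorname{Hom}_k(M,M'))$ [CE, IX.4] in two ways. First, $\operatorname{Ext}_C^*(M,M)$ is the cohomology of $\operatorname{Hom}_{C^e}(P_\bullet,\operatorname{End}_kM)$. With $M_i=Me_i$, this complex is
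$$\bigoplus_{i\in Q_0}\operatorname{End}_k(M_i)\to\bigoplus_{a\in Q_1}\operatorname{Hom}_k(M_{s(a)},M_{t(a)})\to\bigoplus_{\rho\in R}\operatorname{Hom}_k(M_{s(\rho)},M_{t(\rho)}). \tag{2}$$

Second, $E=\mathrm{HH}^2(C,C\otimes_kC)$. Let $(-)^\vee=\operatorname{Hom}_{C^e}(-,C\otimes_k C)$ be the usual duality on finitely generated projective bimodules. Identify the generator dual to $[\rho]$ with $\alpha_\rho$. Then $P_2^\vee=V/(IV+VI)$, and $d^\vee$ sends the generator dual to $[a]$ to the cyclic derivative $\partial_aW$. Hence
$$E=\operatorname{coker}(d^\vee:P_1^\vee\to P_2^\vee)=V/(V\cap\tilde I). \tag{3}$$

## 3. Reduction to the endomorphisms of $E$

Tameness is not used in this section.

**Lemma 2.** $\mathrm{HH}^1(C,E)=0$.

*Proof.* Consider the standard spectral sequence [CE, XVI.4]
$$\mathrm{HH}^p\big(C,\operatorname{Ext}^q_C(DC,C)\big)\Longrightarrow\operatorname{Ext}^{p+q}_{C^e}(DC,C).$$
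It is concentrated in the columns $p=0,1,2$, so no differential enters or leaves the column $p=1$. Thus $\mathrm{HH}^1(C,E)$ is a subquotient of $\operatorname{Ext}^3_{C^e}(DC,C)$.

This last group is invariant under tilting (compare [Ric]). Indeed, dualizing the two bimodule isomorphisms of §2 gives $DC\cong T\otimes^L_ADT$ and $DA\cong DT\otimes^L_CT$. By tensor–Hom adjunction on each side,
$$\operatorname{RHom}_{C^e}(DC,C)\cong\operatorname{RHom}_{C\text{-}A}\big(T\otimes^L_ADT\otimes^L_CT,\;T\big)\cong\operatorname{RHom}_{A^e}(DA,A).$$
Since $A$ is hereditary, $\operatorname{gl.dim}A^e\le2$, so the third cohomology vanishes. ∎

**Proposition 3.** *The map $\varphi$ is onto, and $\ker\varphi\cong\operatorname{End}_{C^e}(E)$.*

Given Lemma 2, this is known from [ABIS], [AGST] and [ARS, §5]. We include a short version of the argument.

*Proof.* A derivation $\theta$ of $C$ acts on Hochschild cochains $\psi:C^{\otimes n}\to C\otimes C$ by the Lie derivative
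$$(L\psi)(c_1,\dots,c_n)=(\theta\otimes1+1\otimes\theta)\,\psi(c_1,\dots,c_n)-\sum_j\psi(c_1,\dots,\theta c_j,\dots,c_n).$$
By the Leibniz rule, $L$ commutes with the differential, and on $E=\mathrm{HH}^2(C,C\otimes C)$ it satisfies
$$L(c\xi c')=\theta(c)\xi c'+cL(\xi)c'+c\xi\theta(c').$$
So $\theta\oplus L$ is a derivation of $B$ extending $\theta$, and $\varphi$ is onto.

For $f\in\operatorname{End}_{C^e}(E)$, the map $0\oplus f$ is a derivation of $B$ whose class lies in $\ker\varphi$. Suppose it is inner, equal to $[c+\xi,-]$ with $c\in C$ and $\xi\in E$. Then $c$ is central in $C$, hence a scalar. Since $E^2=0$, we get $f=0$.

Conversely, represent a class in $\ker\varphi$ by a derivation $\Delta$. After subtracting an inner derivation we have $\Delta(C)\subseteq E$. By Lemma 2, after subtracting another we have $\Delta(C)=0$. Now $\Delta$ is a map of $C$-bimodules. For $\rho\in R$ from $x$ to $y$, acyclicity gives $e_yCe_x=0$, so $\Delta(\alpha_\rho)\in e_yBe_x\subseteq E$. The $\alpha_\rho$ generate $E$, so $\Delta$ has the form $0\oplus f$. ∎

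## 4. Cutting the quiver

A *separation* is a decomposition $Q_0=X\sqcup Y$ such that no arrow goes from $Y$ to $X$ and every $\rho\in R$ goes from $X$ to $Y$. The arrows from $X$ to $Y$ are called *crossing*.

Separations exist (compare [HRS, Ch. III]). Put $i$ in $X$ if $S_i$ has level $1$, and in $Y$ otherwise. Both conditions follow from (1), because $\operatorname{Ext}_A^{\ge2}=0$.

For any separation, a path from $X$ to $Y$ contains exactly one crossing arrow, and every other path stays on one side. Only paths from $X$ to $Y$ occur in elements of $I$. So the paths that stay on one side are linearly independent in $C$.

**Lemma 4.** *If $B$ is tame, there is a separation in which no crossing arrow is parallel to another path.*

*Proof.* Take any separation, and suppose a crossing arrow $\gamma:x\to y$ is parallel to a path $w\ne\gamma$. Let $Z$ be the set of vertices of $w$. We claim:

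- **(a)** No element of $R$ has both ends in $Z$.
- **(b)** $A$ is Euclidean, $Z=\{i: T_i\text{ is not regular}\}$, and $Z$ is closed under successors or under predecessors in $Q$.

Given $x'\in Z\cap X$ and $y'\in Z\cap Y$, let $u$ be the segment of $w$ from $x$ to $x'$, and $v$ the segment from $y'$ to $y$. Consider the walk
$$x'\xleftarrow{\ u\ }x\xrightarrow{\ \gamma\ }y\xleftarrow{\ v\ }y' .$$
Let $M(x',y')$ be the representation with $k$ at the vertices of this walk, the identity on its arrows, and zero elsewhere. The only path from $X$ to $Y$ that acts nontrivially is $\gamma$, so $M(x',y')$ is a $C$-module. It is indecomposable because the walk is connected.

*Proof of (a).* Suppose $\rho\in R$ goes from $x'$ to $y'$, both in $Z$, and let $M=M(x',y')$. If $r$ is a path occurring in $\rho$, then $urv$ is a path from $x$ to $y$ of length at least two. Since $Q$ is acyclic, $urv$ repeats no arrow and does not contain $\gamma$. So every arrow of $r$ acts as zero on $M$.

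In each term $p[a]q$ of $\nabla\rho$, one of the paths $p,q$ is nontrivial, and therefore acts as zero. Hence the last map in (2) has zero component in the summand $\operatorname{Hom}_k(M_{x'},M_{y'})=k$ indexed by $\rho$. So $\operatorname{Ext}^2_C(M,M)\ne0$, contradicting (1).

*Proof of (b).* Let $x',y'$ be the ends of the crossing arrow of $w$. Then $M(x',y')=\Phi(N)[\varepsilon]$ has support $Z$. At least $|Z|$ arrows have both ends in $Z$, namely $\gamma$ and the arrows of $w$. By (a), the Euler characteristic of (2) is therefore at most $0$. By (1), it equals $\langle N,N\rangle$.

So $A$ is Euclidean. The second formula in (1) now shows that $i\in Z$ exactly when $T_i$ is not regular. It also shows that these $T_i$ are all preprojective if $\varepsilon=0$, and all preinjective if $\varepsilon=1$. An arrow $i\to j$ gives a nonzero map $T_j\to T_i$. Thus $Z$ is closed under successors in the first case, and under predecessors in the second.

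*Conclusion.* Move all of $Z$ into $Y$ in the first case, and into $X$ in the second. By (a) and the closure property in (b), the result is again a separation. If one of its crossing arrows were parallel to another path, then (b), applied to the new separation, would put both ends of that arrow in $\{i:T_i\text{ is not regular}\}=Z$. This is impossible, since $Z$ now lies on one side. ∎

## 5. The endomorphisms of $E$

Call a linear operator *diagonal* if it multiplies each path by a scalar.

**Observation 5.** *If a diagonal operator preserves a space of relations, then every minimal relation in that space is an eigenvector.*

Indeed, the eigencomponents of a relation are subsums of it, and they lie in the invariant subspace.

**Proposition 6.** *If $B$ is tame, every $f\in\operatorname{End}_{C^e}(E)$ multiplies each new arrow by a scalar.*

*Proof.* Lift $f$ to the projective presentation (3) and dualize. This gives bimodule endomorphisms $g$ of $P_1$ and $h$ of $P_2$ such that
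$$gd=dh,\qquad h^\vee\text{ induces }f .$$

Choose a separation as in Lemma 4. For an arrow $a$, the element $g[a]$ is a combination of terms $p[b]q$ with $pbq$ a path parallel to $a$. If $a$ is crossing, this forces $g[a]=\mu_a[a]$ for a scalar $\mu_a$. If $a$ is not crossing, no such $b$ is crossing.

Fix $\rho\in R$, from $x$ to $y$. Let $\Lambda$ be the diagonal operator on $e_x(kQ)e_y$ that multiplies a path with crossing arrow $a$ by $\mu_a$. Define
$$\pi:e_xP_1e_y\to e_x(kQ)e_y,\qquad \pi(p[a]q)=\begin{cases}paq&\text{if $a$ is crossing,}\\0&\text{otherwise.}\end{cases}$$
This is well defined: when $a$ is crossing, $p$ and $q$ each stay on one side, and such paths are linearly independent in $C$. Every path from $x$ to $y$ has exactly one crossing arrow, so $\pi\nabla=\mathrm{id}$. The description of $g$ gives $\pi g=\Lambda\pi$.

We have $d(p[\rho']q)=\nabla(p\rho'q)$ for all $\rho'\in R$, so $d(e_xP_2e_y)=\nabla(e_xIe_y)$. Since $gd=dh$, this space is stable under $g$. Thus for each $\sigma\in e_xIe_y$ there is $\sigma'\in e_xIe_y$ with $g\nabla\sigma=\nabla\sigma'$. Applying $\pi$ gives $\sigma'=\Lambda\sigma$.

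So $\Lambda$ preserves $e_xIe_y$, and Observation 5 gives $\Lambda\rho=\lambda_\rho\rho$ for some scalar $\lambda_\rho$. Then
$$dh[\rho]=g\nabla\rho=\nabla\Lambda\rho=\lambda_\rho\,d[\rho].$$
Since $d$ is injective, $h[\rho]=\lambda_\rho[\rho]$. This holds for every $\rho\in R$, so dualizing back gives $f(\alpha_\rho)=\lambda_\rho\alpha_\rho$. ∎

**Proof of Theorem 1.** For $\lambda\in k^R$, let $\Lambda_\lambda$ be the diagonal operator on $V$ that multiplies each path $p\alpha_\rho q$ by $\lambda_\rho$. It is a map of $kQ$-bimodules. The $\alpha_\rho$ are nonzero in $E$, so (3) and Proposition 6 give
$$\operatorname{End}_{C^e}(E)\cong\{\lambda\in k^R:\ \Lambda_\lambda\text{ preserves }V\cap\tilde I\}.$$

If $\Lambda_\lambda$ preserves $V\cap\tilde I$, each strongly minimal relation in this space is an eigenvector, by Observation 5. The converse holds because the strongly minimal relations span $V\cap\tilde I$: subtracting a suitable multiple of one of them shrinks the support of any nonzero element.

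Finally, a relation is an eigenvector of $\Lambda_\lambda$ exactly when $\lambda$ is constant on the new arrows occurring in it. So $\operatorname{End}_{C^e}(E)$ is the space of functions constant on the classes of $\approx$, which is $k^{n_{B,C}}$. Proposition 3 completes the proof. ∎

**Remarks.**

1. One gets the same classes by using only the members of a set of strongly minimal relations generating $\tilde I$. Indeed, $\Lambda_\lambda$ always preserves $IV+VI$, so it preserves $V\cap\tilde I$ as soon as the generators lying in $V$ are eigenvectors.

2. The convention that $R$ consists of minimal relations cannot be dropped. Take the tilted algebra given by a square whose two paths $ab$ and $a'b'$ are both zero. The set $\{ab,\,a'b'\}$ gives two classes. The set $\{ab,\,ab+a'b'\}$ would give one, through the relation $\partial_aW=b\alpha_1+b\alpha_2$.

## 6. Complement: arbitrary representation type

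The first assertion below is Conjecture 4.6 of [ABIS]. It was known when $B$ is tame or $C$ is constricted (see [ABIS, §4]), and when $B$ is cyclically oriented [ABTV].

**Theorem 7.** *Let $C$ be any tilted algebra, and let $m$ be the number of indecomposable summands of the bimodule $E$. Then $\operatorname{End}_{C^e}(E)\cong k^m$ as an algebra; that is, these summands are pairwise orthogonal bricks. Consequently there is an exact sequence*
$$0\to k^m\to\mathrm{HH}^1(B)\to\mathrm{HH}^1(C)\to0 .$$

*Proof.* The functor $G=\operatorname{RHom}_C(DC,-)[2]$ is an autoequivalence of $D^b(\operatorname{mod}C)$, with inverse $-\otimes^L_CDC[-2]$. On modules, $H^0G=\operatorname{Ext}^2_C(DC,-)$ is right exact, so it is isomorphic to $-\otimes_CE$.

Truncation gives a triangle $GC\to E\to K\to GC[1]$, where $K$ has cohomology in degrees $\le-2$. Applying $G^{-1}$ gives a triangle
$$C\xrightarrow{\ \eta\ }M\to G^{-1}K\to C[1],\qquad M=G^{-1}E .$$
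Both $C$ and $G^{-1}K$ have cohomology in degrees $\le0$, hence so does $M$. On the other hand, $M=E\otimes_C^LDC[-2]$ has cohomology in degrees $\ge0$. So $M$ is a module. By construction, $\eta\otimes1:E\to M\otimes_CE$ is an isomorphism.

Since $G$ is fully faithful and $GM$ is a module, every endomorphism of the right module $M\otimes_CE$ has the form $\phi\otimes1$ with $\phi\in\operatorname{End}_C(M)$. Under $\eta\otimes1$, a bimodule endomorphism $f$ of $E$ corresponds to $1\otimes f$, which commutes with every $\phi\otimes1$. So $f$ is central in the endomorphism ring of the right module $E_C$.

Next, $\operatorname{Ext}^1_C(E,E)=0$, as Schiffler and Serhiyenko showed [SS, §4]. Here it follows from the first triangle, because $\operatorname{Hom}(K,E[1])=0$ and $\operatorname{Hom}(GC,E[1])=\operatorname{Ext}^1_C(C,M)=0$.

An indecomposable $A$-module without self-extensions has endomorphism ring $k$ [HR, §4]. By (1), so does each summand in a fixed decomposition of $E_C$ into indecomposables. Being central, $f$ preserves each of these summands, and so acts on it by a scalar.

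Thus $\operatorname{End}_{C^e}(E)$ is a subalgebra of a product of copies of $k$, and is itself such a product. Its primitive idempotents correspond to the $m$ indecomposable bimodule summands of $E$. The exact sequence follows from Proposition 3. ∎

For tame $B$, Theorem 1 gives $m=n_{B,C}$. For wild $B$, the argument of §5 gives the same equality whenever a separation as in Lemma 4 exists. I do not claim it for every presentation of every wild algebra.
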